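\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\q}{\mathbf q}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Li}{Li}

\title{Diophantine approximation with a prime and a $P_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1/\lambda_2$ be negative and irrational. We prove that $|\lambda_0+\lambda_1p+\lambda_2P_2|<p^{-1/65}$ has infinitely many solutions in a prime $p$ and a number $P_2$ with at most two prime factors. With three prime factors we obtain every exponent below $2/15$, improving the exponent $0.09$ of Matom\"aki and Zuniga-Alterman. The main tool is a bilinear estimate which, for factorable moduli, raises the level of distribution at exponent $\rho$ from $1/3-\rho$ to $1/2-7\rho/4$.
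\end{abstract}

\maketitle

\section{Introduction}
How few prime factors a sieve can guarantee depends on how far the sifted sequence is equidistributed among the multiples of an integer. Write $p$ for a prime and $P_S$ for a number with at most $S$ prime factors. The sequence $p+2$ has level of distribution $1/2$, and Chen~\cite{Chen} combined this with Kuhn's weights and a switching argument to prove that $p+2=P_2$ infinitely often.

We consider the analogous question on a line of irrational slope, that is, the inequality
\begin{equation}\label{eq:main}
|\lambda_0+\lambda_1p+\lambda_2P_S|<p^{-\rho}.
\end{equation}
Vaughan~\cite{Vaughan} found infinitely many solutions with $S=4$ and a small $\rho>0$. Harman~\cite{Harman} reached $S=3$ with $\rho=1/300$, and this exponent was improved by Yang~\cite{Yang}. Matom\"aki and Zuniga-Alterman~\cite{MZ} obtained $S=3$ with $\rho=0.09$, and singled out the case $S=2$, with any positive $\rho$, as the main goal in the problem. We settle that case and also improve their exponent.

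\begin{thm}\label{th:main}
Let $\lambda_0,\lambda_1,\lambda_2$ be real numbers with $\lambda_1/\lambda_2$ negative and irrational. Then \eqref{eq:main} has infinitely many solutions when
\[
S=2,\quad \rho=\frac1{65},\qquad\text{and when}\qquad S=3,\quad \rho<\frac2{15}.
\]
If $\lambda_0=0$, then $1/65$ and $2/15$ may be replaced by $1/56$ and $3/20$.
\end{thm}

The improvement comes from new arithmetic information. The papers \cite{Harman,Yang,MZ} all use the level of distribution $1/3-\rho$. We obtain $1/2-7\rho/4$, and $1/2-3\rho/2$ when $\lambda_0=0$, for the moduli occurring in the linear sieve. The precise statement is Theorem~\ref{th:lod} below.

We start from Linnik's dispersion method and keep one factor of the modulus outside the square, as Fouvry and Iwaniec~\cite{FI} and Bombieri, Friedlander and Iwaniec~\cite{BFI} did for primes in progressions. The new point is that the irrational slope confines the resulting frequencies to a Bohr set. We apply a large sieve inequality on this set, and solve the associated spacing problem on average over the moduli by a divisor argument. The sieve itself is that of Kuhn and Chen, arranged as in~\cite{MZ}. Some of its moduli contain a large prime, and for these we majorize the primes in the manner of Harman's sieve~\cite{HarmanBook}.

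We do not reach the exponent $0.09$ for $S=2$. Our weights need a level of about $0.473$, so even the level $1/2-\rho$ would give only about $0.027$. The case $S=1$ remains open.

Section~\ref{se:aux} collects auxiliary results, and Section~\ref{se:setup} reduces Theorem~\ref{th:main} to comparing two sums $\Sigma_1$ and $\Sigma_2$. Sections~\ref{se:I} and~\ref{se:II} contain the type I and type II estimates, which are combined in Section~\ref{se:lod}. We bound $\Sigma_1$ and $\Sigma_2$ in Sections~\ref{se:lower} and~\ref{se:upper}, and finish the proof in Section~\ref{se:proof}.

\section{Notation and auxiliary results}\label{se:aux}
We write $n\sim N$ for $N\le n<2N$, $\|t\|$ for the distance from $t$ to $\Z$, $e(t)=e^{2\pi it}$, and $P(w)=\prod_{p<w}p$. The number of prime factors of $n$, with multiplicity, is $\Omega(n)$. The number $\eps>0$ is arbitrarily small and may change from line to line.

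\subsection{Rough numbers}
Let $c_1(s)=\mathbf 1_{s\ge1}$ and, for $j\ge2$,
\begin{equation}\label{eq:cj}
c_j(s)=\frac{s}{j!}\int_{\substack{s_1+\dots+s_j=s\\ s_1,\dots,s_j\ge1}}\frac{ds_1\cdots ds_{j-1}}{s_1\cdots s_j}.
\end{equation}
Put $C_J=\sum_{j\ge J}c_j$. For $s>1$, the number of $n\le Y$ with $\Omega(n)=j$ and $(n,P(Y^{1/s}))=1$ is $(c_j(s)+o(1))Y/\log Y$. Moreover $c_j'(s)=c_{j-1}(s-1)/(s-1)$ for $s>j$, and $C_1(s)/s$ is Buchstab's function; see \cite[Section 2.2]{MZ}. Thus, for $s\ge3$,
\begin{equation}\label{eq:c3}
c_2(s)=\log(s-1),\qquad c_3(s)=\tfrac12\log^2(s-1)+\Li_2\Big(\frac1{s-1}\Big)-\frac{\pi^2}{12},
\end{equation}
where $\Li_2(t)=\sum_{n\ge1}t^n/n^2$. By \cite[Lemma 2.10]{Wu},
\begin{equation}\label{eq:Buch}
C_1(s)\le0.561522\,s\qquad(s\ge3.5).
\end{equation}

\subsection{The linear sieve}
\begin{defn}
A positive integer $d$ is \emph{$D$-factorable} if, whenever $D_1,D_2\ge1$ and $D_1D_2\ge D$, we can write $d=d_1d_2$ with $d_1\le D_1$ and $d_2\le D_2$.
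\end{defn}

\begin{lem}\label{le:sieve}
Let $(v_n)$ be a finite non-negative sequence with $\sum_{d\mid n}v_n=Y/d+r_d$, where $Y\ge0$. Let $D=w^s$, and let $\mathcal R$ be the sum of $|r_d|$ over the $D$-factorable $d\mid P(w)$. As $w\to\infty$,
\begin{align*}
\sum_{(n,P(w))=1}v_n&\le\frac{2Y}{\log D}\big(1+c_3(s)+o(1)\big)+\mathcal R&&(1<s\le5),\\
\sum_{(n,P(w))=1}v_n&\ge\frac{2Y}{\log D}\big(c_2(s)+c_4(s)+o(1)\big)-\mathcal R&&(2\le s\le6).
\end{align*}
\end{lem}
\begin{proof}
This is the Rosser--Iwaniec sieve \cite[Chapter 12]{Opera}, with the sieve functions written out. Its weights are bounded by $1$ and supported on products of primes $p_1>\dots>p_k$ satisfying $p_1\cdots p_{j-1}p_j^2\le D$ for all $j$. Such a product is $D$-factorable, because each $p_j$ in turn fits into one of the two factors.
\end{proof}

\subsection{The large sieve on a Bohr set}
\begin{lem}\label{le:LS}
Let $H\ge1$ and $L>0$. Let $\vartheta,\vartheta_1,\dots,\vartheta_k$ be real and $|\nu_j|\le1$. Then
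\[
\sum_{\substack{|h|\le H\\ \|h\vartheta\|\le1/L}}\Big|\sum_j\nu_je(h\vartheta_j)\Big|^2\ll\frac HL\,\#\Big\{(j,j',l):|l|\le L,\ \|\vartheta_j-\vartheta_{j'}+l\vartheta\|\le\frac1H\Big\}.
\]
\end{lem}
\begin{proof}
Let $K(t)=(\sin\pi t/\pi t)^2$, so that $\widehat K$ is supported on $[-1,1]$. The conditions on $h$ are majorized by a constant times
\[
K\Big(\frac h{2H}\Big)\sum_{n\in\Z}K\Big(\frac{L(h\vartheta-n)}2\Big)=K\Big(\frac h{2H}\Big)\frac2L\sum_{l\in\Z}\widehat K\Big(\frac{2l}L\Big)e(lh\vartheta).
\]
Now expand the square and apply Poisson summation in $h$.
\end{proof}

\section{Set-up and assumptions}\label{se:setup}
Put $\alpha=-\lambda_1/\lambda_2>0$ and $\beta=-\lambda_0/\lambda_2$. Fix $0<\rho<1/5$ and a smooth, compactly supported $\Phi\ge0$ with $\int\Phi=1$. Implied constants may depend on these data and on the other fixed parameters. Let $q$ be a large denominator of a convergent to $\alpha$, and put
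\[
x=q^{2/(1+\rho)},\qquad\delta=x^{-\rho},\qquad X=\delta x,\qquad
\kappa=\begin{cases}\delta&\text{if }\beta\ne0,\\1&\text{if }\beta=0.\end{cases}
\]
In both cases $\kappa\beta\ll\delta$. Since $\|\alpha k\|>1/(2q)$ for $0<|k|<q$, we have
\begin{equation}\label{eq:dio}
\max\Big\{\frac{|k|}x,\frac{|\alpha k-l|}\delta\Big\}\gg X^{-1/2}\qquad\text{for all }(k,l)\in\Z^2\setminus\{0\}.
\end{equation}
This is the only relation between $x$ and $\alpha$ that we use. It also holds with $1/\alpha$ in place of $\alpha$, so our estimates apply equally to the switched problem. Define
\[
G_d(k)=\sum_{j\in\Z}\Phi\Big(\frac{\alpha k+\beta-dj}\delta\Big),\qquad\Delta_d(k)=G_d(k)-\frac\delta d.
\]

\begin{thm}\label{th:lod}
Let $\rho<2/11$. Suppose that $0<\theta<1/2-7\rho/4$, or that $\beta=0$ and $0<\theta<1/2-3\rho/2$. Then, for some $\eta>0$,
\[
\sum_{d\ x^\theta\text{-factorable}}\Big|\sum_{x/2<p\le x}\Delta_d(p)\Big|\ll Xx^{-\eta}.
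\]
\end{thm}

This is proved in Section~\ref{se:lod}. There $x^\theta$ will be the level, and $[x^{\rho_0},x^\tau]$ the range of the shorter variable in a type II sum. We need the following relations.

\begin{assump}\label{as:par}
We have $\theta>0$, $\rho<\rho_0$, $\theta+\rho_0\le\tau<1/2$ and $\theta+\tau\le1-2\rho_0$. Moreover $\theta+3\tau\le2-4\rho_0$ if $\beta\ne0$, and $\theta+3\tau\le2-\rho_0$ if $\beta=0$.
\end{assump}

For Theorem~\ref{th:main} we use the values below, which satisfy Assumption~\ref{as:par} for every $\rho<\rho_0$.
\begin{equation}\label{eq:table}
\begin{array}{l|ccccc}
&\rho_0&\theta&\tau&z&y\\\hline
S=2,\ \beta\ne0&0.0154&0.473&0.4884&1/11&3/10\\
S=2,\ \beta=0&0.018&0.473&0.491&1/11&3/10\\
S=3,\ \beta\ne0&2/15&4/15&2/5&1/20&1/6\\
S=3,\ \beta=0&3/20&4/15&13/30&1/20&1/6
\end{array}
\end{equation}
The sieve parameters $z,y$ are those of \cite{MZ} for $S=3$, and are close to those of \cite{LXZ} for $S=2$. Let
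\[
a_\ell=\sum_{x/2<p\le x}\Phi\Big(\frac{\alpha p+\beta-\ell}\delta\Big),\qquad W(\ell)=1-\frac12\sum_{\substack{p\mid\ell\\x^z\le p<x^y}}1,\qquad W^+=\max\{W,0\}.
\]
Since $W\le1$, we have
\begin{equation}\label{eq:Kuhn}
\sum_{\Omega(\ell)\le S}a_\ell\ge\Sigma_1-\Sigma_2,
\end{equation}
where
\[
\Sigma_1=\sum_{(\ell,P(x^z))=1}a_\ell W(\ell),\qquad\Sigma_2=\sum_{\substack{(\ell,P(x^z))=1\\\Omega(\ell)>S}}a_\ell W^+(\ell).
\]

\section{Lattice points and type I sums}\label{se:I}
Let $\B(\lambda,\mu)$ be the set of non-zero $(k,l)\in\Z^2$ with $|k|\le\lambda x$ and $|\alpha k-l|\le\mu\delta$, and let $\B(\lambda)=\B(\lambda,\lambda)$. By \eqref{eq:dio}, for $0<\lambda\le\mu$,
\begin{equation}\label{eq:box}
|\B(\lambda,\mu)|\ll\mu X^{1/2}(1+\lambda X^{1/2}),\qquad|\B(\lambda)|\ll\lambda^2X.
\end{equation}
Indeed, the rescaled points are $\gg X^{-1/2}$ apart, and $\B(\lambda,\mu)$ is empty unless $\mu\gg X^{-1/2}$. If $\lambda\delta=o(1)$, then both coordinates of a point of $\B(\lambda)$ are non-zero, so the divisor bound applies to both.

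\begin{lem}\label{le:I}
Let $M,N\ge1$, $MN\asymp x$ and $1\le D\le x$. With $I$ running over intervals of length $O(M)$,
\[
\sum_{d\sim D}\sum_{n\sim N}\max_I\Big|\sum_{m\in I}\Delta_d(mn)\Big|\ll x^\eps(DN+X^{1/2}).
\]
\end{lem}
\begin{proof}
Poisson summation gives $\Delta_d(k)=\frac\delta d\sum_{h\ne0}\widehat\Phi(\delta h/d)e(h(\alpha k+\beta)/d)$. Up to a negligible error, our sum is therefore
\[
\ll\frac\delta D\sum_{d\sim D}\sum_{n\sim N}\sum_{1\le h\le x^\eps D/\delta}\min\{M,\|\alpha hn/d\|^{-1}\}.
\]
Let $j$ be the integer nearest to $\alpha hn/d$. The terms with $j=0$ contribute $O(D\log x)$. Among the others, each pair $(k,l)=(hn,jd)$ occurs $O(x^\eps)$ times, and $k\le\lambda x$ with $\lambda\asymp x^\eps D/(\delta M)$. Group the pairs according to the least $\mu\in\{\lambda,2\lambda,4\lambda,\dots\}$ with $(k,l)\in\B(\lambda,\mu)$. The minimum is then $\ll x^\eps D/(\mu\delta)$, so by \eqref{eq:box} each of the $O(\log x)$ groups contributes $\ll x^\eps(X^{1/2}+\lambda X)$.
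\end{proof}

The next lemma will control the degenerate terms in the dispersion method.

\begin{lem}\label{le:pairs}
Let $MN\asymp x$, $U,Y\ge1$ and $R=\delta N/U$. The number of integer solutions of
\[
\alpha mn+\beta-u\ell\ll\delta,\qquad\alpha mn'+\beta-u\ell'\ll\delta,\qquad n-n'\ll N/Y
\]
with $m\asymp M$, $u\asymp U$ and $n,n'\asymp N$ is $\ll x^\eps X(Y+R/Y)$.
\end{lem}
\begin{proof}
By \eqref{eq:box} and the divisor bound, $O(x^\eps X)$ solutions have $(n,\ell)=(n',\ell')$. For the others, fix $m,u$ and consider the lattice
\[
\{(b/N,(\alpha mb-ua)/\delta):a,b\in\Z\},
\]
of covolume $\asymp1/R$. Let $\lambda=\lambda(m,u)$ be the length of its shortest non-zero vector. The difference of $(n,\ell)$ and $(n',\ell')$ gives a non-zero lattice point in a centred rectangle with sides $O(1/Y)$ and $O(1)$. In particular $\lambda\ll1$. This rectangle contains $O(R/Y)$ lattice points if it contains two independent ones, and $O(1/\lambda)$ otherwise. Similarly there are $O(R+1/\lambda)$ choices of $(n,\ell)$. So $m,u$ contribute
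\[
\ll(R+1/\lambda)(R/Y+1/\lambda)\ll R^2/Y+Y/\lambda^2.
\]
The first term sums to $O(XR/Y)$. If $\lambda(m,u)\le\mu\ll1$, a shortest vector gives $(mb,ua)\in\B(\mu)$. This happens for $O(x^\eps\mu^2X)$ pairs $m,u$, and only if $\mu\gg X^{-1/2}$. Summing dyadically, the second term contributes $O(x^\eps XY)$.
\end{proof}

\section{Type II sums}\label{se:II}
\begin{prop}\label{pr:II}
Fix $\sigma>0$. Let $M\ge N\ge1$ and $U,V\ge1$ satisfy $MN\asymp x$ and
\begin{equation}\label{eq:IIcond}
U\le\delta Nx^{-\sigma},\qquad UV^2N\le\delta^2x^{1-\sigma},\qquad UV^4N^3\le\delta\kappa^3x^{2-\sigma}.
\end{equation}
There is $\eta=\eta(\sigma)>0$ such that, for all $|A_m|,|B_n|\le1$,
\[
\sum_{u\sim U}\sum_{v\sim V}\Big|\sum_{m\sim M}\sum_{n\sim N}A_mB_n\Delta_{uv}(mn)\Big|\ll Xx^{-\eta}.
\]
\end{prop}

The proof occupies this section. Let $Z$ be a fixed power of $x$ whose exponent is positive and sufficiently small in terms of $\sigma$. We write $A\preceq B$ for $A\ll Z^CB$ with an absolute constant $C$. Put $R=\delta N/U\ge x^\sigma$, and replace the absolute values by coefficients $\nu_{u,v}$ of modulus $1$.

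\subsection{Dispersion}
First we discard the terms with $d=(n,v)>Z$. By \eqref{eq:box}, applied to differences divided by $d$, there are $O(1+X/d^2)$ pairs of multiples $k,l$ of $d$ with $k\asymp x$ and $\alpha k+\beta-l\ll\delta$. So in these terms $G_{uv}(mn)$ contributes $\ll x^\eps(V+X/Z)\ll x^\eps X/Z$, while $\delta/(uv)$ contributes $O(X/Z)$.

Let $\chi$ be a smooth non-negative majorant of $\mathbf 1_{[1,2]}$ supported on $[1/2,3]$. We apply the Cauchy--Schwarz inequality in $m$ and $u$. Since $MUR\asymp X$, it suffices to prove that
\begin{equation}\label{eq:var}
\sum_{u\sim U}\sum_m\chi\Big(\frac mM\Big)\Big|\sum_{\substack{n\sim N,\ v\sim V\\(n,v)\le Z}}\nu_{u,v}B_n\Delta_{uv}(mn)\Big|^2\ll\frac{x^\eps RX}Z.
\end{equation}
We expand the square as a sum over $\q=(n,v,n',v')$ and use
\[
\Delta_{uv}(mn)\Delta_{uv'}(mn')=G_{uv}(mn)G_{uv'}(mn')-\frac{\delta^2}{u^2vv'}-\frac{\delta\Delta_{uv}(mn)}{uv'}-\frac{\delta\Delta_{uv'}(mn')}{uv}.
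\]
By Lemma~\ref{le:I} and partial summation, the last two terms contribute $\ll x^\eps R(UVN+X^{1/2})$, which is acceptable. It remains to bound $\sum_\q|\mathcal E(\q)|$, where
\[
\mathcal E(\q)=\sum_{u\sim U}\nu_{u,v}\overline{\nu_{u,v'}}\sum_m\chi\Big(\frac mM\Big)\Big(G_{uv}(mn)G_{uv'}(mn')-\frac{\delta^2}{u^2vv'}\Big).
\]

Call $\q$ \emph{degenerate} if $|n-n'|\le N/Z$, or $(n,n')>Z$, or $(v,v')>Z$. There are $O(N^2V^2/Z)$ such $\q$, so their terms $\delta^2/(u^2vv')$ contribute $O(RX/Z)$. Their terms $G_{uv}G_{uv'}$ count solutions as in Lemma~\ref{le:pairs} with $v\mid\ell$ and $v'\mid\ell'$, each solution $O(x^\eps)$ times. In the first case we apply that lemma with $Y=Z$. If $d=(n,n')>Z$, we replace $(m,n,n')$ by $(md,n/d,n'/d)$. If $d=(v,v')>Z$, we replace $(u,\ell,\ell')$ by $(ud,\ell/d,\ell'/d)$. Both substitutions divide $R$ by $d$, and we apply the lemma with $Y=1$ on dyadic ranges of $d$. Altogether the degenerate $\q$ contribute $\ll x^\eps X(Z+R/Z)$, which is acceptable.

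From now on $\q$ is non-degenerate. We write
\[
b=n'-n,\qquad g=(nv',n'v),\qquad\omega=vv'/g.
\]
Then $N/Z<|b|<N$ and $g\le(n,n')(n,v)(n',v')(v,v')\le Z^4$.

\subsection{Poisson summation}
Choose integers $\ell,\ell'$, and define $a$ and $\xi=\xi_\q$, by
\begin{equation}\label{eq:xi}
v\mid\ell,\quad v'\mid\ell',\quad n'\ell-n\ell'=g,\qquad a=\ell'-\ell,\quad\xi=a/b.
\end{equation}
Then
\begin{equation}\label{eq:ell}
b\ell-na=g,\qquad\ell=\xi n+g/b,\qquad\ell'=\xi n'+g/b.
\end{equation}
Every element of $v\Z\times v'\Z$ is uniquely $r(\ell,\ell')+t\omega(n,n')$ with $r,t\in\Z$. In particular the possible choices of $\xi$ form a class modulo $\omega$. It follows that
\[
G_{uv}(mn)G_{uv'}(mn')=\sum_{r,t\in\Z}\Psi_\q\big(\alpha m-u(r\xi+t\omega),\,ugr\big),
\]
where
\[
\Psi_\q(s,c)=\Phi\Big(\frac{sn+\beta-c/b}\delta\Big)\Phi\Big(\frac{sn'+\beta-c/b}\delta\Big).
\]
We have $\iint\Psi_\q=\delta^2$. On the support of $\Psi_\q$ we have $sb\ll\delta$, and hence
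\begin{equation}\label{eq:supp}
s\ll\frac{Z\delta}N,\qquad c-\beta b\ll\delta N.
\end{equation}
Also $\partial_s^j\Psi_\q\ll_j(N/\delta)^j$ and $\partial_c^j\Psi_\q\ll_j(Z/(\delta N))^j$.

Let $\widehat\Psi_\q$ be the Fourier transform in the first variable, and put $\Theta(\vartheta)=\sum_m\chi(m/M)e(m\vartheta)$. Poisson summation in $t$ gives
\begin{equation}\label{eq:Poisson}
\sum_m\chi\Big(\frac mM\Big)G_{uv}(mn)G_{uv'}(mn')=\frac1{u\omega}\sum_{r,k\in\Z}\widehat\Psi_\q\Big(\frac k{u\omega},ugr\Big)\Theta\Big(\frac{\alpha k}{u\omega}\Big)e\Big(-\frac{kr\xi}\omega\Big).
\end{equation}
Since $ugZ/(\delta N)\ll Z^5/R$, Poisson summation in $r$ shows that the terms with $k=0$ sum to $\Theta(0)\delta^2/(u^2vv')+O(x^{-100})$. This cancels the subtracted term in $\mathcal E(\q)$.

The terms with $r=0$ sum to $\sum_{m,t}\chi(m/M)\Psi_\q(\alpha m-ut\omega,0)$. Here $(gm,uvv't)\in\B(Z^{O(1)}/N)$, which leaves $\preceq X/N^2$ choices of $(g,m,u,v,v',t)$. Their total contribution is thus $\preceq X$. The terms with $k=r=0$, which we have counted twice, contribute $\preceq X$ trivially. Both bounds are acceptable because $R\ge x^\sigma$.

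In the remaining terms we may, with negligible error, restrict $(u,k)$ to the set $\mathcal I=\mathcal I(v,v',g)$ defined by
\[
u\sim U,\qquad0<|k|\le\frac{ZUV^2N}\delta,\qquad\Big\|\frac{\alpha k}{u\omega}\Big\|\le\frac ZM.
\]
For such a pair there is an integer $j$ with $\alpha gk-ujvv'\ll ZUV^2/M=o(1)$. Thus $u$ divides the non-zero integer nearest to $\alpha gk$, and each $k$ occurs in $\preceq1$ pairs of $\mathcal I$. Moreover $(gk,ujvv')\in\B(Z^{O(1)}UV^2/(\delta M))$, so that
\begin{equation}\label{eq:Icount}
\sum_{v,v'\sim V}\sum_{g\le Z^4}|\mathcal I(v,v',g)|\preceq X\Big(\frac{UV^2}{\delta M}\Big)^2.
\end{equation}
Let $\mathcal E^*(\q)$ be the contribution to $\mathcal E(\q)$ of the terms of \eqref{eq:Poisson} with $(u,k)\in\mathcal I$ and $r\ne0$.

\subsection{Applying the large sieve}
We divide the $\q$ into classes $\mathcal C$ on which $v,v',g$ are fixed and $b$ lies in an interval of length $\kappa N$. There are $O(1/\kappa)$ classes for each $(v,v',g)$. Recall that $\kappa\beta\ll\delta$. By \eqref{eq:supp}, the functions $\Psi_\q$ with $\q\in\mathcal C$ are supported in a common rectangle $I\times J$, where $|I|\preceq\delta/N$, $|J|\ll\delta N$, and all elements of $J$ are $O(\delta N/\kappa)$. For $c_0\in J$,
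\[
\widehat\Psi_\q(\vartheta,c_0)=-\iint_{I\times J}\mathbf 1_{c_0\le c}\,e(-s\vartheta)\,\partial_c\Psi_\q(s,c)\,ds\,dc.
\]
We insert this in $\mathcal E^*(\q)$, move the integral outside, use $\partial_c\Psi_\q\preceq1/(\delta N)$, and fix the worst $(s,c)$ for the class. Collecting the terms with $kr=h$, we obtain
\begin{equation}\label{eq:sep}
\sum_{\q\in\mathcal C}|\mathcal E^*(\q)|\preceq\frac{\delta M}{NUV^2}\sum_{\q\in\mathcal C}\Big|\sum_{h\ne0}\Gamma_{\mathcal C}(h)e\Big(-\frac{h\xi_\q}\omega\Big)\Big|,
\end{equation}
where $\Gamma_{\mathcal C}$ does not depend on $\q$ and
\[
|\Gamma_{\mathcal C}(h)|\le\#\{(u,k,r):(u,k)\in\mathcal I,\ ugr\in J,\ kr=h\}\preceq1.
\]
For each $u$ there are $O(R)$ values of $r$ with $ugr\in J$. So \eqref{eq:Icount} gives
\begin{equation}\label{eq:Gamma}
\sum_{\mathcal C}\sum_h|\Gamma_{\mathcal C}(h)|^2\preceq\frac{RX}\kappa\Big(\frac{UV^2}{\delta M}\Big)^2.
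\end{equation}
Since $ur\ll\delta N/\kappa$, every $h$ in the support of $\Gamma_{\mathcal C}$ satisfies
\[
|h|\preceq H:=\frac{V^2N^2}\kappa,\qquad\Big\|\frac{\alpha h}\omega\Big\|\le|ur|\Big\|\frac{\alpha k}{u\omega}\Big\|\preceq\frac1L,\qquad\text{where }L:=\frac{\kappa M}{\delta N}\ge1.
\]

Replace the absolute values on the right of \eqref{eq:sep} by coefficients of modulus $1$, sum over $\mathcal C$, and apply the Cauchy--Schwarz inequality in $(\mathcal C,h)$. Then use \eqref{eq:Gamma}, and Lemma~\ref{le:LS} with $\vartheta=\alpha/\omega$ and parameters $Z^CH$ and $Z^{-C}L$ for a large constant $C$. This yields
\begin{equation}\label{eq:afterLS}
\Big(\sum_\q|\mathcal E^*(\q)|\Big)^2\preceq\frac{RX}{\kappa N^2}\cdot\frac HL\,Q\asymp(RX)^2\,\frac{UV^2N}{\delta\kappa^3x^2}\,Q.
\end{equation}
Here $Q$ counts the triples $(\q,\tilde\q,l)$ with $\q,\tilde\q$ in the same class, $|l|\le L$, and
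\begin{equation}\label{eq:spacing}
\operatorname{dist}(\xi_\q-\xi_{\tilde\q}-\alpha l,\ \omega\Z)\le\kappa/N^2.
\end{equation}
We shall show that
\begin{equation}\label{eq:Q}
Q\preceq V^2N^2+\kappa^3x/\delta.
\end{equation}
By the last two conditions in \eqref{eq:IIcond}, the right side of \eqref{eq:afterLS} is then $\preceq(RX)^2x^{-\sigma}$. This gives \eqref{eq:var}, and hence the proposition.

\subsection{The spacing problem}
Quantities belonging to $\tilde\q=(\tilde n,v,\tilde n',v')$ carry a tilde. Changing the choice in \eqref{eq:xi} for $\tilde\q$, we may write \eqref{eq:spacing} as
\begin{equation}\label{eq:sp2}
\Big|\frac ab-\frac{\tilde a}{\tilde b}-\alpha l\Big|\le\frac\kappa{N^2}.
\end{equation}
By \eqref{eq:ell} we have $(a,b)\mid g$ and $na\equiv-g\pmod b$. Since $|b|>N/Z$, the values of $g$, $b$ and $a\bmod b$ leave $\preceq1$ choices of $(n,n')$. The same holds for $\tilde\q$.

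Suppose that $l=0$, and fix $\q$. Fractions with denominator at most $N$ are $N^{-2}$-spaced, so there are $O(1)$ values of $\tilde a/\tilde b$, and hence $\preceq1$ choices of $\tilde\q$. These triples contribute $\preceq V^2N^2$.

Suppose that $l\ne0$, and fix $g,l,b,\tilde b$, but not $v,v'$. Put $d=(b,\tilde b)$ and $k=|b\tilde b|/d$. The number $a/b-\tilde a/\tilde b$ lies in $k^{-1}\Z$. So by \eqref{eq:sp2} it has $O(1)$ possible values, and none unless
\begin{equation}\label{eq:lk}
\|\alpha lk\|\le\kappa/d.
\end{equation}
Each value allows at most $d$ pairs $(a\bmod b,\tilde a\bmod\tilde b)$, and hence $\preceq d$ choices of $n,n',\tilde n,\tilde n'$. These data determine the integer
\[
\ell\tilde n-\tilde\ell n=n\tilde n\Big(\frac ab-\frac{\tilde a}{\tilde b}+\frac g{bn}-\frac g{\tilde b\tilde n}\Big)=n\tilde n(\alpha l+o(1)).
\]
It is non-zero and divisible by $v$, so there are $\preceq1$ choices of $v$. In the same way $\ell'\tilde n'-\tilde\ell'n'$ leaves $\preceq1$ choices of $v'$. Thus each $(l,b,\tilde b)$ satisfying \eqref{eq:lk} contributes $\preceq d$ to $Q$.

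By Lemma~\ref{le:LS} with a single point, the number of $|l|\le L$ satisfying \eqref{eq:lk} is
\[
\ll\frac{\kappa L}d\Big(1+\#\Big\{1\le j\le\frac d\kappa:\|\alpha jk\|\le\frac1L\Big\}\Big).
\]
We multiply by $d$ and sum over the $O(\kappa N^2)$ pairs with $|b-\tilde b|\le\kappa N$. The first term gives $O(\kappa^2LN^2)=O(\kappa^3x/\delta)$. In the second term $jk\le N^2/\kappa$, so $jk$ is the first coordinate of a point of $\B(\lambda)$ with $\lambda\asymp N/(\kappa M)$. Since $j$, $b$ and $\tilde b$ all divide $jk$, this term gives $\preceq\kappa L\lambda^2X\asymp N^2$. This proves \eqref{eq:Q} and Proposition~\ref{pr:II}.\qed

\section{Level of distribution}\label{se:lod}
Let Assumption~\ref{as:par} hold, and let $0\le t<\theta$. Denote by $\mathcal D(t)$ the set of products $d_0d_1$ with $d_0\le x^t$ and with $d_1$ being $(x^\theta/d_0)$-factorable. We call a function $f$, supported on integers $k\asymp x$, \emph{$t$-distributed} if for some $\eta>0$
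\[
\sum_{d\in\mathcal D(t)}\Big|\sum_kf(k)\Delta_d(k)\Big|\ll Xx^{-\eta}.
\]
Put
\[
\mathcal G(t)=[\rho_0,\tau-t]\cup[\rho_0+t,\tau],
\]
and call $n$ \emph{$t$-good} if $x^s/2\le n\le x^s$ for some $s\in\mathcal G(t)$.

\begin{lem}\label{le:good}
Let $A_m,B_n\ll x^\eps$, with $B_n$ supported on $t$-good numbers. Then $\sum_{mn=k}A_mB_n$, restricted to an interval of $k\asymp x$, is $t$-distributed. This remains true if $m$ and $n$ are themselves products of boundedly many variables, subject to boundedly many inequalities, each of which bounds a subproduct or compares an integer attached to $m$ with one attached to $n$, both of size $O(x)$.
\end{lem}
\begin{proof}
Perron's formula removes the cross-conditions at the cost of a power of $\log x$; see \cite[Section 3.2]{HarmanBook}. So consider dyadic ranges $m\sim M$, $n\sim N$ with $MN\asymp x$. Every $d=d_0d_1\in\mathcal D(t)$ can be written as
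\[
d=uv,\qquad u\le4Nx^{-\rho_0},\qquad v\le x^\tau/N.
\]
Indeed, we put $d_0$ into $v$ if $N$ comes from the first interval of $\mathcal G(t)$, and into $u$ otherwise. Then we factor $d_1$, using $\tau-\rho_0\ge\theta$. For $u\sim U$ and $v\sim V$ we have $UV\le x^\theta$ and $VN\le x^\tau$. Hence $UV^2N\le x^{\theta+\tau}$ and $UV^4N^3\le x^{\theta+3\tau}$. So Proposition~\ref{pr:II} applies with $\sigma=(\rho_0-\rho)/2$.
\end{proof}

Fix $0<\zeta\le\tau-\rho_0-t$. Call a tuple $(s_1,\dots,s_j)$ \emph{$t$-exceptional} if its entries lie in $[\zeta,\tau]$, their sum is $1$, and no subsum lies in $\mathcal G(t)$.

\begin{lem}\label{le:major}
Suppose that every $t$-exceptional tuple has four entries, any two of which have sum greater than $\tau$. Then there is a $t$-distributed function $f_t\ge\mathbf 1_{\mathbb P}$ on $(x/2,x]$ with
\[
\sum_kf_t(k)\le(1+E(t)+o(1))\frac x{2\log x},\qquad E(t)=\frac14\int_{t\text{-exceptional}}\frac{ds_1\,ds_2\,ds_3}{s_1s_2s_3s_4}.
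\]
If there are no $t$-exceptional tuples, we may take $f_t=\mathbf 1_{\mathbb P}$.
\end{lem}
\begin{proof}
Let $\psi$ be the indicator of the integers $k>1$ coprime to $P(x^\zeta)$. Linnik's identity gives
\[
\mathbf 1_{\mathbb P}(k)=\sum_{j\le1/\zeta}\frac{(-1)^{j-1}}j\sum_{k_1\cdots k_j=k}\psi(k_1)\cdots\psi(k_j)\qquad(x/2<k\le x),
\]
except at $O(x^{1/2})$ prime powers. These are negligible, as $\sum_{d\le x}|\Delta_d(k)|\ll x^\eps$.

Consider the terms in which some $k_i$ exceeds $x^\tau$. For the first such $i$ write
\[
\psi(k_i)=\sum_{\substack{rm=k_i\\r\mid P(x^\zeta)}}\mu(r).
\]
The part with $m>x^\tau$ is $t$-distributed by Lemma~\ref{le:I}, since $\theta+1-\tau\le1-\rho_0$. If $m\le x^\tau$, there is a unique factorization $r=r_1pr_2$ in which the primes of $r_1$ are smaller than $p$, those of $r_2$ are larger, and $r_1m\le x^\tau<pr_1m$. Then $r_1m\in(x^{\tau-\zeta},x^\tau]$ is $t$-good, and Lemma~\ref{le:good} applies.

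In the other terms, write each $k_i$ as a product of primes in increasing order. There are at most $1/\zeta$ primes in all. If some subproduct is $t$-good, we split according to the first such subproduct and apply Lemma~\ref{le:good}. Otherwise the numbers $\log p/\log k$ form a $t$-exceptional tuple. Then there are four primes. The product of any two exceeds $x^\tau/2$ and is not $t$-good, so it exceeds $x^\tau$. Hence $j=4$, and these terms have coefficient $-1/4$. Omitting them gives $f_t$, and the prime number theorem gives the bound for its sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lod}]
Increasing $\theta$, we may assume that $\theta=1/2-7\rho_0/4$, or $\theta=1/2-3\rho_0/2$ if $\beta=0$, where $\rho<\rho_0<2/11$. Assumption~\ref{as:par} holds with $\tau=\theta+\rho_0$. Apply Lemma~\ref{le:major} with $t=0$ and $\zeta=\theta\ge\rho_0$. There are no exceptional tuples, since $[\zeta,\tau]\subseteq\mathcal G(0)$.
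\end{proof}

\section{Lower bounding $\Sigma_1$}\label{se:lower}
From now on the parameters are those of \eqref{eq:table}, and $\zeta=\tau-\rho_0-y$.

\begin{lem}\label{le:exc}
The hypothesis of Lemma~\ref{le:major} holds for $0\le t\le y$, and there are no $t$-exceptional tuples for $t\le\theta/2$. Moreover
\[
\mathcal L:=\frac12\int_z^y\frac{\theta E(t)}{t(\theta-t)}\,dt\le\begin{cases}0.00018&\text{if }S=2,\\0.00021&\text{if }S=3.\end{cases}
\]
\end{lem}
\begin{proof}
Every $t$-exceptional tuple is $y$-exceptional, so we begin each case by describing the latter.

\emph{The case $S=2$.} All entries lie in $(0.188,0.318)$, so there are four or five. Any two have sum above $0.376$, and hence above $\tau>0.488$. This excludes five entries. With four entries, all sums of two lie in $(\tau,1-\tau)$, and every entry exceeds $(3\tau-1)/2>0.23$. Using $s_1+s_2$, $s_1+s_3$, $s_2+s_3$ as variables, we find $E(t)\le0.024^3/(8\cdot0.23^4)<0.00062$. For $t\le\theta/2$ we have $\mathcal G(t)\supseteq[\zeta,\tau]$. So $\mathcal L\le0.00031\log(300/173)<0.00018$.

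\emph{The case $S=3$, $\beta\ne0$.} Here $\mathcal G(y)=[\frac2{15},\frac7{30}]\cup[\frac3{10},\frac25]$. Each entry is either \emph{small}, in $[\frac1{10},\frac2{15})$, or \emph{medium}, in $(\frac7{30},\frac3{10})$. Three small entries would have their sum in $\mathcal G(y)$. With exactly two small entries there would be three medium ones, the least being at most $4/15$; adding a small entry to it gives a sum in $\mathcal G(y)$. So there are four medium entries, or three medium entries and one small entry. Any two have sum above $3/10$, and hence above $\tau$.

In a $t$-exceptional tuple the medium entries lie in $(\frac25-t,\frac2{15}+t)$. Also $s_1s_2s_3s_4\ge0.0027$, since all $s_i\le0.3$. Computing the volumes of the simplices containing the two types of tuple, we get
\[
E(t)\le\frac{(4t-\frac35)_+^3+4(3t-\frac7{15})_+^3}{24\cdot0.0027},
\]
and there are no such tuples for $t\le3/20$. As $\theta/(t(\theta-t))\le16$ on $[\frac3{20},\frac16]$,
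\[
\mathcal L\le\frac8{24\cdot0.0027}\Big(\frac1{16\cdot15^4}+\frac1{3\cdot30^4}\Big)<0.00021.
\]

\emph{The case $S=3$, $\beta=0$.} We show that there are no exceptional tuples. Multiply everything by $60$, so that $\mathcal G(y)$ becomes $[9,16]\cup[19,26]$. Entries are small, in $[7,9)$, or medium, in $(16,19)$, and at most three are medium. By a \emph{group} we mean three small entries, or one small and one medium entry. A group has sum at least $21$, and hence above $26$. With three medium entries there is exactly one small entry $s$, and some group has sum at most $20+2s/3<26$, which is impossible. With $2$, $1$ or $0$ medium entries there are at least $3$, $5$ or $7$ small ones. The largest of these exceeds $26/3$, and the other entries contain two disjoint groups. The total then exceeds $60$, which is again impossible.
\end{proof}

Put $s=\theta/z$, so that $5<s<6$. By Lemmas~\ref{le:major} and~\ref{le:exc} the primes are $0$-distributed. Hence Lemma~\ref{le:sieve} gives
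\[
\sum_{(\ell,P(x^z))=1}a_\ell\ge\frac X{\theta\log^2x}\big(\log(s-1)+c_4(s)+o(1)\big).
\]
For the subtracted terms in $W$, cut $[z,y)$ into a bounded number of short intervals $[t',t)$. For $x^{t'}\le p<x^t$, majorize $a_\ell$ by $\sum_kf_t(k)\Phi((\alpha k+\beta-\ell)/\delta)$, and apply the upper bound of Lemma~\ref{le:sieve} to the multiples of $p$, with $D=x^\theta/p$. The moduli $pd$ in the remainders are distinct elements of $\mathcal D(t)$, so the remainders sum to $O(Xx^{-\eta})$. Summing over $p$ and refining the partition, we obtain
\[
\sum_{x^z\le p<x^y}\ \sum_{\substack{p\mid\ell\\(\ell,P(x^z))=1}}a_\ell\le\frac X{\theta\log^2x}\Big(\int_z^y\frac{\theta\big(1+c_3(s-t/z)+E(t)\big)}{t(\theta-t)}\,dt+o(1)\Big).
\]
Here we used $c_3(s-t/z)E(t)=0$, which holds because $s-t/z<3$ for $t>\theta/2$. By \eqref{eq:cj}, the part of the integral involving $c_3$ is at most
\[
\int_1^{s-3}\frac{s\,c_3(s-w)}{w(s-w)}\,dw=4c_4(s).
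\]
Therefore
\begin{equation}\label{eq:S1}
\Sigma_1\ge\frac X{\theta\log^2x}\Big(\frac12\log\frac{(\theta-y)(\theta-z)}{yz}-c_4(\theta/z)-\mathcal L+o(1)\Big).
\end{equation}

\section{Upper bounding $\Sigma_2$}\label{se:upper}
Let $G_d^*$ be the function $G_d$ formed with $1/\alpha$, $-\beta/\alpha$ and $\alpha\Phi(-\alpha t)$ in place of $\alpha$, $\beta$ and $\Phi(t)$. Then
\[
\sum_{k\in d\Z}\Phi\Big(\frac{\alpha k+\beta-\ell}\delta\Big)=\frac1\alpha G_d^*(\ell),
\]
and Sections~\ref{se:I}--\ref{se:lod} apply to $G_d^*$.

Since $a_\ell\ll G_1^*(\ell)$, Lemma~\ref{le:I} with $D=1$ shows that the $\ell$ divisible by $p^2$ for some $p\in[x^z,x^y)$ contribute $\ll Xx^{-z}+x^\eps(x^{2y}+X^{1/2})$ to $\Sigma_2$. This is negligible. Let $f$ be the restriction of $W^+$ to the remaining $\ell$ with $(\ell,P(x^z))=1$ and $\Omega(\ell)>S$, in an interval $[\alpha x/2-O(1),\alpha x+O(1)]$ containing the support of $a_\ell$. Then $f(\ell)$ is $1$ or $1/2$ according as such an $\ell$ has no or one prime factor below $x^y$, and is $0$ otherwise. Hence
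\[
\sum_\ell f(\ell)=\frac{\alpha x}{2\log x}\big(C_{S+1}(1/y)+\mathcal J+o(1)\big),\qquad\mathcal J=\frac12\int_z^y\frac{C_S((1-t)/y)}{t(1-t)}\,dt.
\]

Every $\ell$ in the support of $f$ has at least three prime factors exceeding $x^{\rho_0}$, because $z>\rho_0$ for $S=2$ and $y>\rho_0$ for $S=3$. The least of them is $O(x^{1/3})$, so it is $0$-good. By Lemma~\ref{le:good}, $f$ is $0$-distributed for the switched problem. We apply Lemma~\ref{le:sieve}, with $D=x^\theta$ and $s=2$, to the sequence $k\mapsto\sum_\ell f(\ell)\Phi((\alpha k+\beta-\ell)/\delta)$, for which $Y=(\delta/\alpha)\sum_\ell f(\ell)$. This gives
\begin{equation}\label{eq:S2}
\Sigma_2\le\frac X{\theta\log^2x}\big(C_{S+1}(1/y)+\mathcal J+o(1)\big).
\end{equation}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}
The constants in \eqref{eq:S1} and \eqref{eq:S2} can be bounded in terms of logarithms and dilogarithms, so no numerical integration is needed. By \eqref{eq:Buch},
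\[
c_4(s)\le C_4(s)\le0.561522\,s-1-\log(s-1)-c_3(s)\qquad(s\ge3.5).
\]
By \eqref{eq:c3}, the values of $c_3$ at $10/3$, $5.203$, $16/3$ and $6$ are within $10^{-6}$ of $0.022666$, $0.462103$, $0.498262$ and $0.683682$.

For $S=2$, the part of $\mathcal J$ coming from $c_2$ equals
\[
\frac12\Big(c_3\big(\tfrac{133}{33}\big)-c_3\big(\tfrac{10}3\big)+\log\tfrac73\log\tfrac{33}{10}-\Li_2\big(\tfrac37\big)+\Li_2\big(\tfrac{10}{77}\big)\Big)<0.395692.
\]
The only other part comes from $c_3$ and $t<1/10$. Since $c_3(w)\le(w-3)^2/4$, it is less than $0.000013$.

For $S=3$, put $\phi(w)=(1+\log(w-1))/w$. This function is convex on $[5,6]$, and $C_3(w)/w\le0.561522-\phi(w)$ there. Jensen's inequality for the measure $dt/t$ gives
\[
\mathcal J\le3\log\tfrac{10}3\cdot\Big(0.561522-\phi\Big(6-\frac{0.7}{\log(10/3)}\Big)\Big)<0.37118.
\]

Together with Lemma~\ref{le:exc}, we have the following bounds.
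\[
\begin{array}{c|c|cccc}
S&\frac12\log\frac{(\theta-y)(\theta-z)}{yz}&c_4(\theta/z)&\mathcal L&C_{S+1}(1/y)&\mathcal J\\\hline
2&\ge0.44265&\le0.02370&\le0.00018&\le0.02267&\le0.39571\\
3&\ge0.47775&\le0.03019&\le0.00021&\le0.07602&\le0.37118
\end{array}
\]
The last four bounds add up to $0.44226$ for $S=2$ and to $0.47760$ for $S=3$. Hence \eqref{eq:Kuhn}, \eqref{eq:S1} and \eqref{eq:S2} give, for every $0<\rho<\rho_0$,
\[
\sum_{\Omega(\ell)\le S}a_\ell\gg\frac{x^{1-\rho}}{\log^2x}.
\]
Letting $q\to\infty$, we obtain infinitely many solutions of $|\lambda_0+\lambda_1p+\lambda_2P_S|\ll p^{-\rho}$. As $\rho<\rho_0$ is arbitrary, the implied constant may be dropped. Finally $1/65<0.0154$ and $1/56<0.018$, and Theorem~\ref{th:main} follows.\qed

\end{document}
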